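# An elementary proof of the irreducibility of some nested Hilbert schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangopadhyay, Rasul and Sebastian proved that $S^{[n,m]}$ and five further families of nested Hilbert schemes of a smooth surface are irreducible. We give a short proof that treats all six at once, using only the Hilbert–Burch theorem and linear algebra. It works in every characteristic and gives further cases. As a separate complement, we show that a three-step nested Hilbert scheme of the plane can be reducible.

## 1. Introduction

Let $S$ be a smooth irreducible quasi-projective surface over an algebraically closed field $k$. The nested Hilbert scheme $S^{[n_0,\dots,n_r]}$ parametrizes chains $\xi_0\subset\dots\subset\xi_r$ of finite subschemes of $S$, where $\xi_i$ has length $n_i$.

**Known results.** Irreducibility was proved for $S^{[n]}$ and $S^{[1,n]}$ by Fogarty [F1, F2], for $S^{[n,n+1]}$ by Cheah [C], for $S^{[n,n+2]}$ by Geertsen and Hirschowitz [GH], for $S^{[n,n+1,n+2]}$ by Addington [A] and by Ryan and Taylor [RT], and for $S^{[2,n]}$ by Ramkumar and Sammartano [RS]. For $S$ projective over $\mathbb C$, Gangopadhyay, Rasul and Sebastian [GRS] proved it for

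$$
S^{[n,m]},\quad S^{[n,m,m+1]},\quad S^{[n,n+1,m]},\quad S^{[n,n+1,m,m+1]},\quad S^{[n,n+2,m]},\quad S^{[n,n+2,m,m+1]}. \tag{1}
$$

Theirs is the only proof of this result that I know of. It adds one point at a time by projectivizing the universal ideal, following Ellingsrud and Lehn [EL], and bounds the strata on which that ideal needs a given number of generators. The bounds depend on the dimensions of punctual Hilbert schemes and their nested versions, computed by Briançon [Br] and by Bulois and Evain [BE]. The argument is run in three successive double inductions, which start from earlier irreducibility theorems.

We prove the following.

> **Theorem.** Let $n\ge 0$ and $m\ge n+3$. Then
> $$S^{[n,\,n+1,\,n+2,\,m,\,m+1]}\qquad\text{and}\qquad S^{[n,\,n+1,\,m-1,\,m,\,m+1]}$$
> are irreducible. So is every nested Hilbert scheme obtained from one of them by deleting indices. In each case the dimension is twice the largest index.

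Every scheme in (1) is obtained from the first family by deleting indices. If $m\le n+2$ in (1), delete them from $(n,n+1,n+2,n+3,n+4)$.

**What is new.** The main contribution is the proof. We deform a chain of ideals $I_0\supseteq\dots\supseteq I_4$ by deforming the module $I_0/I_4$, rather than the algebra $\mathcal O/I_4$. Lemma 1 shows that every deformation of this module comes from a deformation of the ideals. Lemma 2 writes down a deformation of the module that splits its support. Hence every chain is a limit of reduced chains.

The proof uses no dimension estimates, no results on punctual Hilbert schemes, and no earlier irreducibility theorem, not even Fogarty's. To my knowledge, the two five-index families and the extension of (1) to positive characteristic are also new, as is the reducible example in §5.

Two classical ideas are used. Deforming a codimension-two ideal by perturbing its Hilbert–Burch matrix is standard; see Schaps [S]. Deforming a commuting pair by moving one matrix inside the centralizer of the other goes back to Motzkin and Taussky [MT].

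**Notation.** Put
$$R=k[[x,y]],\qquad T=k[[t]],\qquad B=k[[x,y,t]],$$
and let $K$ be an algebraic closure of $k((t))$. A *deformation* of an ideal $J\subseteq R$ of finite colength is an ideal $\tilde J\subseteq B$ such that $B/\tilde J$ is a finite free $T$-module and the image of $\tilde J$ in $R=B/tB$ is $J$.

We use the Hilbert–Burch theorem [E, Theorem 20.15] in the following form. For every ideal $J\subseteq R$ of finite colength there is an exact sequence

$$
0\to R^r\xrightarrow{\ A\ }R^{r+1}\xrightarrow{\ \Delta(A)\ }R\to R/J\to 0, \tag{2}
$$

where $\Delta(A)$ is the row of signed maximal minors of $A$. For $J=R$, take $r=0$ and $\Delta(A)=1$.

## 2. Lifting a deformation of a quotient

**Lemma 1.** *Let $J\subseteq R$ be an ideal of finite colength, $M$ a finitely generated $B$-module, and $q\colon J\to M/tM$ a surjection of $R$-modules. Then $q$ lifts to a surjection of $B$-modules $\tilde q\colon\tilde J\to M$, for some deformation $\tilde J$ of $J$.*

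*Proof.* Take $A$ as in (2), and lift $q\circ\Delta(A)$ to a $B$-linear map $\varphi\colon B^{r+1}\to M$. By Nakayama's lemma, $\varphi$ is surjective. The image of $\varphi A$ lies in $tM$, so $\varphi A=t\varphi C$ for some matrix $C$ over $B$. Put
$$\tilde A=A-tC,\qquad\text{so that}\qquad \varphi\tilde A=0.$$
Let $\tilde J$ be the ideal of maximal minors of $\tilde A$. By Laplace expansion,
$$F\colon\qquad B^r\xrightarrow{\ \tilde A\ }B^{r+1}\xrightarrow{\ \Delta(\tilde A)\ }B$$
is a complex. We have $H_0(F)=B/\tilde J$, and $H_1(F/tF)=0$ by (2). Multiplication by $t$ therefore gives an exact sequence
$$H_1(F)\xrightarrow{\ t\ }H_1(F)\to 0\to B/\tilde J\xrightarrow{\ t\ }B/\tilde J.$$

Thus $B/\tilde J$ has no $t$-torsion. It is finite over $T$, because it is $t$-adically complete and its reduction $R/J$ is finite-dimensional. So $\tilde J$ is a deformation of $J$.

Also $H_1(F)=0$ by Nakayama's lemma, so $\Delta(\tilde A)$ identifies $\operatorname{coker}\tilde A$ with $\tilde J$. Since $\varphi\tilde A=0$, the map $\varphi$ induces the required surjection $\tilde q$. ∎

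## 3. Splitting a pair of commuting matrices

**Lemma 2.** *Let $X,Y$ be commuting nilpotent operators on a $k$-vector space $V$ with $2\le\dim V<\infty$. Suppose they preserve a chain of subspaces, each member of which is contained in $\ker X$ or contains $XV$. Then there are commuting $X_t,Y_t\in\operatorname{End}(V)[t]$ that preserve the chain and specialize to $X,Y$ at $t=0$, and one of which has at least two distinct eigenvalues in $K$.*

*Proof.* Add $0$ and $V$ to the chain. Let $d\ge1$ be minimal with $X^d=0$.

*Case $d=\dim V$.* Here $X$ is a single Jordan block, so $Y=f(X)$ for a polynomial $f$. Take a Jordan basis in which $X$ is upper triangular. Every $X$-invariant subspace is spanned by an initial segment of this basis. So we may take
$$X_t=X+\operatorname{diag}(t,0,\dots,0),\qquad Y_t=f(X_t).$$
The operator $X_t$ has eigenvalues $t$ and $0$.

*Case $d<\dim V$.* In the smallest member of the chain not killed by $X^{d-1}$, choose $v$ with $u:=X^{d-1}v\ne0$. Choose a linear form $\lambda$ with $\lambda(u)=1$ that vanishes on the largest member not containing $u$. Then every member $W$ satisfies both of the following:

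- (a) $u\in W$ or $\lambda(W)=0$;
- (b) $v\in W$ or $X^{d-1}W=0$.

Define an operator $E$ by
$$Ew=\sum_{j=0}^{d-1}\lambda(X^{d-1-j}w)\,X^jv .$$
It commutes with $X$, since $X^d=0$ gives
$$EXw=\sum_{j=1}^{d-1}\lambda(X^{d-j}w)\,X^jv=XEw.$$

It also preserves each member $W$. Indeed, let $w\in W$. If $W\subseteq\ker X$, then $Ew=\lambda(w)u$, which lies in $W$ by (a). If $W\supseteq XV$, then $Ew\equiv\lambda(X^{d-1}w)v$ modulo $XV$, so $Ew\in W$ by (b).

Finally, $Eu=u$ and $\operatorname{rank}E\le d<\dim V$, so both $1$ and $0$ are eigenvalues of $E$. Take
$$X_t=X,\qquad Y_t=(1-t)Y+tE.$$
At $t=1$ the operator $Y_t$ specializes to $E$. The number of distinct eigenvalues cannot increase under specialization, so $Y_t$ has at least two in $K$. ∎

## 4. Proof of the Theorem

We first combine the two lemmas at a single point.

**Proposition 3.** *Let $I_0\supseteq\dots\supseteq I_4$ be ideals of finite colength in $R$, with $\dim_k R/I_4\ge2$. Suppose the gaps $a_i=\dim_k I_{i-1}/I_i$ satisfy*

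$$
a_1\le1,\qquad \min(a_2,a_3)\le1,\qquad a_4\le1. \tag{3}
$$

*Then these ideals have deformations $\tilde I_0\supseteq\dots\supseteq\tilde I_4$ such that the algebra $(B/\tilde I_4)\otimes_TK$ is not local.*

*Proof.* If $\dim I_0/I_4\le1$, then every $I_i$ equals $I_0$ or $I_4$. It is then enough to treat the chain $R\supseteq R\supseteq R\supseteq I_0\supseteq I_4$, which also satisfies (3). So we may assume that $V=I_0/I_4$ has dimension at least $2$. Put $V_i=I_i/I_4$.

Two commuting nilpotent operators on a space of dimension at most $2$ are linearly dependent, because they are simultaneously strictly upper triangular. We use this to make a linear change of the coordinates $x,y$.

- If $a_2\le1$, then $\dim V/V_2\le2$, and we arrange that $xV\subseteq V_2$. Also $xV_3=0$, since $\dim V_3\le1$.
- Otherwise $a_3\le1$, so $\dim V_2\le2$, and we arrange that $xV_2=0$. Also $xV\subseteq V_1$, since $\dim V/V_1\le1$.

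In both cases Lemma 2 applies to the chain $(V_i)$, with $X,Y$ the multiplications by $x,y$.

Let $x,y$ act on $M=V\otimes_kT$ by $X_t,Y_t$. These operators commute and are nilpotent modulo $t$, so power series in them converge. Thus $M$ is a $B$-module with $M/tM=V$, and each $V_i\otimes T$ is a submodule. Lemma 1 lifts the projection $I_0\to V$ to a surjection $\tilde q\colon\tilde I_0\to M$, where $\tilde I_0$ is a deformation of $I_0$. Define
$$\tilde I_i=\tilde q^{-1}(V_i\otimes T).$$
The exact sequence
$$0\to (V/V_i)\otimes T\to B/\tilde I_i\to B/\tilde I_0\to0$$
shows that $B/\tilde I_i$ is free over $T$ of rank $\dim R/I_i$. The image of $\tilde I_i$ in $R$ lies in $I_i$ and has the same colength, so it equals $I_i$. Hence $\tilde I_i$ is a deformation of $I_i$.

For $i=4$ the sequence embeds $M$ in $B/\tilde I_4$. So $x$ or $y$ has two distinct eigenvalues on $(B/\tilde I_4)\otimes_TK$. In a finite local $K$-algebra every element is a scalar plus a nilpotent, so this algebra is not local. ∎

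*Proof of the Theorem.* Let $H=S^{[n_0,\dots,n_4]}$ be one of the two five-index schemes, and put $N=n_4$. Let $H_s\subseteq H$ be the locus where $\xi_4$ has at least $s$ geometric points. It is open, being the preimage of an open subset of $\operatorname{Sym}^NS$.

The locus $H_N$ of reduced chains is the image of the variety of $N$-tuples of distinct points of $S$ under the map
$$(p_1,\dots,p_N)\mapsto\big(\{p_1,\dots,p_{n_i}\}\big)_{0\le i\le4}.$$
This map has finite fibres, so $H_N$ is irreducible of dimension $2N$. Since $H=H_1$, it suffices to show that $H_s\subseteq\overline{H_{s+1}}$ for $s<N$.

Let $\xi=(\xi_i)$ be a closed point of $H_s\setminus H_{s+1}$. Then $\xi_4$ is nonreduced at some point $p$. Let $I_i$ be the ideal of $\xi_i$ in $\widehat{\mathcal O}_{S,p}\cong R$. The gaps of this chain satisfy $a_i\le n_i-n_{i-1}$, so (3) holds. Take $\tilde I_i$ as in Proposition 3, and keep the chain constant at the other points.

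Explicitly, for an affine open $U\subseteq S$ containing $\xi_4$, consider the maps
$$\mathcal O(U)\otimes_kT\longrightarrow B/\tilde I_i\ \times\prod_{p'\ne p}\big(\mathcal O_{\xi_i,p'}\otimes_kT\big).$$
Their targets are finite free over $T$. They are surjective modulo $t$, hence surjective. So they define a morphism $\operatorname{Spec}T\to H$ sending the closed point to $\xi$. In the geometric generic fibre, $p$ has split into at least two points and the other $s-1$ points persist. Hence $\xi\in\overline{H_{s+1}}$, and $H$ is irreducible.

Finally, any chain of finite subschemes can be refined by composition series and prolonged by adding points. So the maps that delete indices are surjective, and their targets are irreducible. The dimension of each target is that of its open locus of reduced chains, which is twice the largest index. ∎

## 5. Complement: a reducible three-step scheme

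This section is not needed for the Theorem. It shows that some restriction on the gaps is necessary already for three indices.

Reducible nested Hilbert schemes of surfaces are known with five or more indices [RT, RS] and with four [GGGL]. The case of three indices is raised in [GRS] and listed as open in [GL]. Passing to the quotient of the outer ideals settles it.

Let $C(b,N)$ be the variety of pairs of commuting $N\times N$ matrices that preserve a fixed $b$-dimensional subspace $W\subset k^N$, where $0<b<N$.

**Proposition 4.** *Put $n=N^3(N-1)/2$. If $H=(\mathbb A^2)^{[n,\,n+N-b,\,n+N]}$ is irreducible, then so is $C(b,N)$.*

*Proof.* Let $P\to H$ be the bundle whose fibre over $I_0\supset I_1\supset I_2$ consists of the linear isomorphisms $I_0/I_2\to k^N$ taking $I_1/I_2$ to $W$. It is a principal bundle under the stabilizer of $W$ in $\mathrm{GL}_N$, which is connected. So $P$ is irreducible. Multiplication by $x$ and $y$ defines a morphism $P\to C(b,N)$, and it suffices to show that it is surjective.

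A pair $(X,Y)\in C(b,N)$ makes $k^N$ a $k[x,y]$-module. This module is killed by $\mathfrak a=(f(x),g(y))$, where $f$ and $g$ are the characteristic polynomials of $X$ and $Y$. The ideal $\mathfrak a$ has colength $N^2$. It is generated by a regular sequence, so $\mathfrak a^j/\mathfrak a^{j+1}$ is free of rank $j+1$ over $k[x,y]/\mathfrak a$. Hence $I_0=\mathfrak a^{N-1}$ has colength $n$, and there is a surjection of modules
$$I_0\to I_0/\mathfrak aI_0\cong(k[x,y]/\mathfrak a)^N\to k^N.$$
Its kernel $I_2$, the preimage $I_1$ of $W$, and the induced isomorphism $I_0/I_2\to k^N$ give a point of $P$ over $(X,Y)$. ∎

Boos and Bulois [BB] proved that, over $\mathbb C$, the commuting variety of the parabolic subalgebra with block sizes $(200,400)$ is reducible; see also the account in [GG]. This variety is $C(200,600)$. Therefore $(\mathbb A^2_{\mathbb C})^{[n,\,n+400,\,n+600]}$ is reducible for $n=600^3\cdot599/2$. So is the corresponding scheme for $\mathbb P^2_{\mathbb C}$, which contains it as an open subscheme.

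## References

[A] N. Addington, *New derived symmetries of some hyperkähler varieties*, Algebr. Geom. 3 (2016), 223–260.

[BB] M. Boos, M. Bulois, *Parabolic conjugation and commuting varieties*, Transform. Groups 24 (2019); arXiv:1606.08840.

[BE] M. Bulois, L. Evain, *Nested punctual Hilbert schemes and commuting varieties of parabolic subalgebras*, J. Lie Theory 26 (2016), 497–533.

[Br] J. Briançon, *Description de $\mathrm{Hilb}^n\,\mathbb C\{x,y\}$*, Invent. Math. 41 (1977), 45–89.

[C] J. Cheah, *Cellular decompositions for nested Hilbert schemes of points*, Pacific J. Math. 183 (1998), 39–90.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Math. 150, Springer, 1995.

[EL] G. Ellingsrud, M. Lehn, *Irreducibility of the punctual quotient scheme of a surface*, Ark. Mat. 37 (1999), 245–254.

[F1] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. 90 (1968), 511–521.

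[F2] J. Fogarty, *Algebraic families on an algebraic surface II*, Amer. J. Math. 95 (1973), 660–687.

[GG] R. Goddard, S. M. Goodwin, *On commuting varieties of parabolic subalgebras*, arXiv:1606.02262.

[GGGL] F. Giovenzana, L. Giovenzana, M. Graffeo, P. Lella, *New components of Hilbert schemes of points and 2-step ideals*, arXiv:2507.02789.

[GH] J. A. Geertsen, A. Hirschowitz, *On the stratification of nested Hilbert schemes*, Comm. Algebra 32 (2004), 3025–3041.

[GL] M. Graffeo, P. Lella, *Components of the nested Hilbert scheme of few points*, arXiv:2601.16765.

[GRS] C. Gangopadhyay, P. Rasul, R. Sebastian, *Irreducibility of some nested Hilbert schemes*, arXiv:2209.09003.

[MT] T. S. Motzkin, O. Taussky, *Pairs of matrices with property L. II*, Trans. Amer. Math. Soc. 80 (1955), 387–401.

[RS] R. Ramkumar, A. Sammartano, *Rational singularities of nested Hilbert schemes*, arXiv:2109.09002.

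[RT] T. Ryan, G. Taylor, *Irreducibility and singularities of some nested Hilbert schemes*, J. Algebra 609 (2022), 380–406.

[S] M. Schaps, *Deformations of Cohen–Macaulay schemes of codimension 2 and non-singular deformations of space curves*, Amer. J. Math. 99 (1977), 669–685.
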